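\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm,bottom=25mm,left=30mm,right=30mm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\twosilt}{2-silt}
\DeclareMathOperator{\twotilt}{2-tilt}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\eps}{\varepsilon}

\title{Symmetric algebras have at least $n^2$ bricks}
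\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a connected symmetric algebra with $n$ simple modules has at least $n^2$ bricks, with equality exactly when its $g$-fan is that of a Brauer tree algebra. Next, we show that the number $\binom{2n}{n}$ of $2$-tilting complexes of a Brauer tree algebra is a lower bound, with the same equality case, for symmetric algebras covered by a tree of factor algebras with positive Cartan matrices. As an application, every block of a finite group is derived equivalent to an algebra with at least $\binom{2n}{n}$ $2$-tilting complexes. For arbitrary connected symmetric algebras we obtain the weaker bound $2\cdot 3^{n-1}$.
\end{abstract}
\maketitle

\section{Introduction}

Symmetric algebras include the blocks of finite groups, and the best understood among them are the Brauer tree algebras, which describe blocks with cyclic defect groups. Rickard \cite{Ri} classified Brauer tree algebras up to derived equivalence. Adachi-Aihara-Chan \cite{AAC} described their two-term tilting complexes, which we call $2$-tilting complexes. Later, Aoki \cite{Ao} and Asashiba-Mizuno-Nakashima \cite{AMN} found that a Brauer tree algebra with $n$ simple modules has $\binom{2n}{n}$ of them, whatever the shape of the tree.

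For any finite dimensional algebra $A$, the $g$-vectors of two-term presilting complexes span a fan $\Sigma(A)$, called the $g$-fan \cite{DIJ,AHIKM}. When this fan is finite, all but $n$ of its rays correspond to bricks, that is, to modules whose endomorphisms are scalars. It is natural to ask what distinguishes the fans of Brauer trees from those of other symmetric algebras.

Our first result answers this question by an extremal property. For a plane tree $\G$, we write $B_\G$ for its Brauer tree algebra and $\overline{B}_\G$ for the factor of $B_\G$ by all oriented cycles.

\begin{theorem}[Theorem \ref{thm:bricks}]\label{intro:bricks}
Let $A$ be a basic connected symmetric algebra with $n$ simple modules. Then $A$ has at least $n^2$ bricks and at least $n(n+1)$ indecomposable $2$-pretilting complexes. Moreover, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $A$ has exactly $n^2$ bricks.
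\item[(b)] $\Sigma(A)=\Sigma(B_\G)$ for a plane tree $\G$ with $n$ edges.
\item[(c)] For a plane tree $\G$ with $n$ edges, there is a surjection $A\to\overline{B}_\G$ whose kernel annihilates all bricks.
\end{enumerate}
\end{theorem}

Thus a single number detects a Brauer tree, together with its planar embedding, with no assumption on the representation type of $A$.

We next count $2$-tilting complexes. Call a set $K$ of at least two vertices of $A$ \emph{full} if the factor of $A$ by all the other vertices has no zero entry in its Cartan matrix. A \emph{tree of full sets} is a covering of the vertices by full sets $K_1,\dots,K_m$ in which each $K_t$ with $t\ge2$ meets the union of its predecessors in exactly one vertex. Such a covering exists for Brauer tree algebras, for algebras with positive Cartan matrix, and for connected algebras with a duality fixing the simple modules (Example \ref{ex:full}).

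\begin{theorem}[Theorem \ref{thm:main}]\label{intro:main}
Let $A$ be a connected symmetric algebra with $n$ simple modules.
\begin{enumerate}
\item If $A$ has a tree of full sets, then
\[
\#\twotilt A\ \ge\ \binom{2n}{n}.
\]
Equality holds if and only if $A$ satisfies the conditions of Theorem \ref{intro:bricks}.
\item In all cases, $\#\twotilt A\ge 2\cdot3^{n-1}$.
\end{enumerate}
\end{theorem}

We expect the inequality in (1) to hold for every connected symmetric algebra, but we do not prove this. Theorems \ref{intro:bricks} and \ref{intro:main}(1) use only that the zero entries of the Cartan matrix are placed symmetrically. So they also apply, with silting in place of tilting, to cellular algebras and to blocks of category $\mathcal{O}$.

The key to (1) is a piecewise linear map from $\Sigma(A)$ onto a model that depends only on the sets $K_t$. It bounds the number of maximal cones from below by an explicit integral (Theorem \ref{thm:volume}). We then show that this integral is smallest exactly when the sets $K_t$ are arranged as in a Brauer tree.

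For blocks, the hypothesis in (1) can be removed at the cost of a derived equivalence.

\begin{corollary}[Corollary \ref{cor:blocks}]
Every block of a finite group with $n$ simple modules is derived equivalent to an algebra with at least $\binom{2n}{n}$ $2$-tilting complexes. If no algebra in its derived equivalence class has more, then the class contains an algebra with the $g$-fan of a Brauer star.
\end{corollary}

Some special cases and related results are known. Adachi-Aoki \cite{AA} counted the $2$-tilting complexes over symmetric algebras with radical cube zero. For algebras with a symmetric quiver, the inequality in (1) can also be deduced from their list. Koshio-Kozakai \cite{KK} obtained the value $\binom{2n}{n}$ for certain blocks covering cyclic blocks. Kase \cite{Ka} studied the algebras that share their support $\tau$-tilting poset with a Brauer tree algebra, which is close to the equivalence of (b) and (c). The new points of Theorem \ref{intro:bricks} are the bound and the sufficiency of (a).

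As for methods, counting $2$-tilting complexes by a volume is the approach of \cite{AMN}. Bounding the size of a triangulation by a Sperner labelling is a known technique, see \cite{SS}. Our inequality for integrals is an analogue of the minimality of associahedra among graph associahedra \cite{BV}.

Section \ref{sec:pre} collects the facts on $g$-fans that we need. Section \ref{sec:bricks} proves Theorem \ref{intro:bricks}. Section \ref{sec:glue} constructs the piecewise linear map, and Section \ref{sec:proof} proves Theorem \ref{intro:main} and its corollary.

\section{Preliminaries}\label{sec:pre}

Throughout, $A$ is a basic finite dimensional algebra over an algebraically closed field $k$, with primitive orthogonal idempotents $e_i$ $(i\in I)$ summing to $1$, and $n=\#I$. We put $P_i=e_iA$, so that $\Hom_A(P_j,P_i)=e_iAe_j$ is spanned by the paths from $i$ to $j$. For $K\subseteq I$, let $A_K$ be the factor of $A$ by the ideal generated by the $e_i$ with $i\notin K$. The standard basis of $\R^I$ is denoted by $(\eps_i)_{i\in I}$.

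\begin{definition}
We call $A$ \emph{balanced} if $e_iAe_j\ne0$ implies $e_jAe_i\ne0$. Its \emph{Cartan graph} then has vertex set $I$, and two distinct vertices $i,j$ are adjacent when $e_iAe_j\neq0$.
\end{definition}

Symmetric algebras are balanced. A balanced algebra is connected if and only if its Cartan graph is connected.

\subsection{$g$-fans}
A complex $X=(X^{-1}\xrightarrow{d}X^0)$ of finitely generated projective modules is \emph{$2$-presilting} if $\Hom(X,X[1])=0$ in the homotopy category, that is, if
\begin{equation}\label{eq:rigid}
\Hom_A(X^{-1},X^0)=\End_A(X^0)\,d+d\,\End_A(X^{-1}).
\end{equation}
We always take $X$ without contractible summands. Its \emph{$g$-vector} is $g(X)=[X^0]-[X^{-1}]\in\Z^I$, where $[P_i]=\eps_i$. The $g$-vectors of its indecomposable summands span a cone $C(X)$.

A $2$-presilting complex is \emph{$2$-silting} if it generates the bounded homotopy category of projectives as a thick subcategory. Equivalently, it has $n$ non-isomorphic indecomposable summands. We write $\twosilt A$ for the set of isomorphism classes of basic $2$-silting complexes. If $A$ is symmetric, such a complex $T$ also satisfies $\Hom(T,T[-1])=0$, so it is tilting \cite[Example 2.8]{AI}. In this case we also write $\twotilt A$.

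\begin{proposition}[\cite{AI,AIR,DIJ}]\label{prop:fan}
The following hold.
\begin{enumerate}
\item A $2$-presilting complex $X$ is determined by $g(X)$, and it is a summand of a $2$-silting complex. The modules $X^0$ and $X^{-1}$ have no common nonzero summand, so $C(X)$ lies in a closed orthant.
\item The cones $C(X)$ form a simplicial fan $\Sigma(A)$. The $g$-vectors of the indecomposable summands of $T\in\twosilt A$ form a basis of $\Z^I$.
\item A basic $2$-presilting complex $W$ with $n-1$ indecomposable summands has exactly two completions $W\oplus X$ and $W\oplus X'$ in $\twosilt A$. After possibly exchanging $X$ and $X'$, there is a triangle $X\to E\to X'\to X[1]$ with $E\in\add W$.
\item The set $\twosilt A$ is finite if and only if $A$ has finitely many bricks. In this case $\Sigma(A)$ is complete, and its number of rays is $n$ plus the number of bricks.
\end{enumerate}
\end{proposition}

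We call $A$ \emph{$g$-finite} in the situation of (4). Then every element of $\Z^I$ is the $g$-vector of a $2$-presilting complex. We refer to the last assertion of (1) as \emph{sign-coherence}.

Condition \eqref{eq:rigid} has two immediate consequences. First, if $X$ is $2$-presilting, then so is $X\otimes_AA/J$ for every ideal $J$. We put $X_K=X\otimes_AA_K$, whose $g$-vector is the restriction $g(X)|_K$. Second, for an idempotent $e$, the fan $\Sigma(eAe)$ consists of the cones of $\Sigma(A)$ in the corresponding coordinate subspace. Both $A/J$ and $eAe$ are $g$-finite if $A$ is.

\subsection{Plane trees}
Let $\G$ be a plane tree with edge set $I$. The quiver of $\overline{B}_\G$ has vertex set $I$. It has one oriented cycle for each vertex of $\G$ of degree at least two, which runs through the incident edges in their cyclic order. For distinct $i,j$ on one such cycle, let $\pi_{ij}$ be the shortest path from $i$ to $j$ along it. The $e_i$ and the $\pi_{ij}$ form a basis of $\overline{B}_\G$, and all other paths are zero.

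\begin{theorem}[{\cite[Theorems 1.1, 2.13, 3.4 and Proposition 3.7]{Ao}}]\label{thm:aoki}
We have $\Sigma(B_\G)=\Sigma(\overline{B}_\G)$. This fan has $n(n+1)$ rays and $\binom{2n}{n}$ maximal cones.
\end{theorem}

In particular, $\overline{B}_\G$ has exactly $n^2$ bricks.

\section{Counting bricks}\label{sec:bricks}

The aim of this section is the following result.

\begin{theorem}\label{thm:bricks}
Let $A$ be connected and balanced. Then $A$ has at least $n^2$ bricks, and $\Sigma(A)$ has at least $n(n+1)$ rays. Moreover, conditions {\rm(a), (b), (c)} of Theorem \ref{intro:bricks} are equivalent.
\end{theorem}

By Proposition \ref{prop:fan}(4) and Theorem \ref{thm:aoki}, we may assume in this section that $A$ is $g$-finite. The case $n=1$ is trivial, so let $n\ge2$. We say that a vector \emph{is a ray} if it is the $g$-vector of an indecomposable $2$-presilting complex.

\subsection{Rays from induced subtrees}

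\begin{lemma}\label{lem:zigzag}
Suppose that $H\subseteq I$ induces a tree in the Cartan graph. Choose signs $s_i$ $(i\in H)$ that are opposite on adjacent vertices. Then $\sum_{i\in H}s_i\eps_i$ is a ray.
\end{lemma}

\begin{proof}
Take the $2$-presilting complex with this $g$-vector, and suppose that it is $X\oplus Y$ with $X,Y\ne0$. By sign-coherence, the supports of $g(X)$ and $g(Y)$ partition $H$. Some edge joins the two parts. So we may assume that $P_i$ is a summand of $X^0$, that $P_j$ is a summand of $Y^{-1}$, and that $e_iAe_j\ne0$. Thus $\Hom_A(Y^{-1},X^0)\ne0$.

Distinct vertices of $H$ with the same sign are not adjacent. Hence $\Hom_A(Y^0,X^0)=0$ and $\Hom_A(Y^{-1},X^{-1})=0$, so there are no homotopies. We get $\Hom(Y,X[1])\neq0$, a contradiction.
\end{proof}

For each of the $\binom n2$ pairs of distinct vertices, choose a shortest path joining them. It is an induced path, so it gives two rays by Lemma \ref{lem:zigzag}. The pair is recovered from the support of such a ray. Together with the rays $\pm\eps_i$, we obtain $n(n+1)$ rays. By Proposition \ref{prop:fan}(4), this proves the two inequalities of Theorem \ref{thm:bricks}.

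\subsection{Recovering a plane tree}
Now assume (a). Then the rays just listed are the only ones.

\begin{lemma}\label{lem:line}
There is a tree $\G$ with edge set $I$ such that two edges of $\G$ share an endpoint exactly when they are adjacent in the Cartan graph.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:zigzag}, any two vertices of the Cartan graph are joined by only one induced path, and no vertex has three pairwise non-adjacent neighbours. The first property excludes induced cycles of length at least four. It also shows that two non-adjacent vertices have at most one common neighbour. Hence every edge lies in a unique maximal clique. By the second property, every vertex lies in at most two maximal cliques.

As vertices of $\G$, take the maximal cliques, together with one new leaf for each $i\in I$ that lies in only one maximal clique. Each $i\in I$ is then an edge joining two vertices of $\G$. The graph $\G$ is connected, has no multiple edges, and has the required adjacency property. A cycle of length three in $\G$ would give a triangle in the Cartan graph whose edges lie in different maximal cliques. A longer cycle would give an induced cycle of length at least four. So $\G$ is a tree.
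\end{proof}

Let $Q$ be the quiver of $A$. It has no multiple arrows between distinct vertices, since the Kronecker algebra is not $g$-finite. Each arrow other than a loop lies in a unique maximal clique $K$. Let $Q(K)$ be the quiver on $K$ formed by these arrows. Since $\G$ is a tree, a path in $Q$ between two vertices of $K$ is a product of arrows of $Q(K)$ and oriented cycles.

\begin{lemma}\label{lem:cycle}
For each maximal clique $K$, the quiver $Q(K)$ is an oriented cycle.
\end{lemma}

\begin{proof}
As $e_iAe_j\ne0$ for all $i,j\in K$, the preceding remark shows that $Q(K)$ is strongly connected.

Suppose that it has arrows $i\to j$ and $i\to l$ with $j\ne l$. Their path algebra is a factor of $A$, over which $P_j\oplus P_l\to P_i$ is indecomposable and $2$-presilting. The $2$-presilting complex over $A$ with $g$-vector $\eps_i-\eps_j-\eps_l$ reduces to this one. Its nonzero summands have nonzero reductions by sign-coherence, so it is indecomposable too. But the support $\{i,j,l\}$ is not an induced path, a contradiction.

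Hence only one arrow of $Q(K)$ starts at each vertex, and the claim follows.
\end{proof}

These cycles make $\G$ a plane tree. The quiver of $\overline{B}_\G$ is then $Q$ with its loops removed.

\begin{lemma}\label{lem:surj}
The surjection $kQ\to\overline{B}_\G$ that kills the loops factors through $A$.
\end{lemma}

\begin{proof}
Put $R_i=e_iAe_i$, and let $\alpha\colon i\to j$ be an arrow with $i\neq j$. The only ray strictly between $\eps_i$ and $-\eps_j$ is $\eps_i-\eps_j$. So the corresponding complex $X=(P_j\xrightarrow{a}P_i)$ lies in a common cone with $P_i$, and
\[
e_iAe_j/R_ia=\Hom(X,P_i[1])=0.
\]
Since $\alpha\notin\rad^2A$, we have $\alpha=ua$ for a unit $u$ of $R_i$. Hence $e_iAe_j=R_i\alpha$, and
\begin{equation}\label{eq:slide}
\alpha\rad R_j\subseteq R_i\alpha\cap\rad^2A=(\rad R_i)\alpha.
\end{equation}

Now let $i\neq j$ lie in a maximal clique, and write $\pi_{ij}=\alpha_1\cdots\alpha_s$. Every other path from $i$ to $j$ has the form $c_0\alpha_1c_1\cdots\alpha_sc_s$, where the $c_l$ are closed paths, not all trivial. By \eqref{eq:slide}, its image in $A$ lies in $(\rad R_i)\pi_{ij}$. Thus $e_iAe_j=R_i\pi_{ij}$. This module is nonzero, so $\pi_{ij}\notin(\rad R_i)\pi_{ij}$.

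It follows that no relation of $A$ involves $\pi_{ij}$ with nonzero coefficient. Therefore every relation of $A$ maps to zero in $\overline{B}_\G$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:bricks}]
Each of (b) and (c) implies (a) by Theorem \ref{thm:aoki}.

Assume (a), and take the surjection $A\to\overline{B}_\G$ of Lemma \ref{lem:surj}. The $n^2$ bricks of $\overline{B}_\G$ exhaust the bricks of $A$, which gives (c).

Every cone of $\Sigma(A)$ lies in a cone of $\Sigma(\overline{B}_\G)$, so the first complete fan refines the second. They have the same number of rays, hence the same rays. A simplicial cone cannot be subdivided without new rays, so the two fans are equal. This gives (b).
\end{proof}

\section{Gluing full sets}\label{sec:glue}

\begin{definition}
A subset $K\subseteq I$ with $\#K\ge2$ is \emph{full} if $e_iA_Ke_j\ne0$ for all $i,j\in K$. A \emph{tree of full sets} is a sequence $K_1,\dots,K_m$ of full sets with union $I$ such that
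\[
K_t\cap(K_1\cup\dots\cup K_{t-1})=\{w_t\}
\]
is a single element for each $t\ge2$. We let $w_1$ be any element of $K_1$. For $n=1$ we allow the empty sequence.
\end{definition}

The incidence graph between the elements of $I$ and the sets $K_t$ is then a tree. So the sets can be reordered to make $w_1$ any prescribed element. We write $\Gamma$ for the graph on $I$ in which two elements are adjacent when they lie in a common $K_t$.

\begin{example}\label{ex:full}
Let $A$ be connected and $n\ge2$.
\begin{enumerate}
\item If the Cartan matrix of $A$ is positive, then $I$ itself is full.
\item Suppose that $A$ is balanced and that all $2$-connected components of its Cartan graph are complete, as for Brauer tree algebras. A nonzero path between distinct vertices of a maximal clique cannot leave that clique. So the maximal cliques form a tree of full sets.
\item If there are arrows $i\to j$ and $j\to i$ with $i\ne j$, then $\{i,j\}$ is full. So an algebra with a symmetric quiver has a tree of full sets, given by the edges of a spanning tree. This applies whenever $A$ has a duality fixing the simple modules.
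\item The trivial extension of the commutative square $1\to\{2,3\}\to4$ has no full set. Indeed, a full set supports an oriented cycle, so it contains $1$ and $4$. It then contains $2$ and $3$ by the commutativity relation, whereas $e_2Ae_3=0$.
\end{enumerate}
\end{example}

For the rest of this section, let $A$ be $g$-finite with a tree of full sets $K_1,\dots,K_m$. We do not assume that $A$ is balanced. For $y\in\R^I$ and $K\subseteq I$, put $y^{\pm}(K)=\sum_{i\in K}\max\{\pm y_i,0\}$, and define
\[
\nu(y)=\sum_{i\in I}|y_i|-\sum_{t=1}^m\min\{y^+(K_t),y^-(K_t)\}.
\]

Suppose that $m\geq1$. Write $K=K_m$, $w=w_m$, $N=K\setminus\{w\}$ and $U=I\setminus N$. Then $K_1,\dots,K_{m-1}$ is a tree of full sets for $A_U$. Its function $\nu'$ satisfies
\begin{equation}\label{eq:rec}
\nu(y)=\nu'(y|_U)-|y_w|+\max\{y^+(K),y^-(K)\}.
\end{equation}

Fullness is used only through the following observation.

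\begin{lemma}\label{lem:pure}
Let $K$ be full and $X\oplus Y$ a $2$-presilting complex. If $g(X)|_K\ge0$ and $g(Y)|_K\le0$, then one of these two vectors is zero.
\end{lemma}

\begin{proof}
Otherwise $X_K=P$ and $Y_K=P'[1]$ for nonzero projective $A_K$-modules $P,P'$. Then $\Hom(Y_K,X_K[1])=\Hom_{A_K}(P',P)\neq0$, although $X_K\oplus Y_K$ is $2$-presilting.
\end{proof}

\begin{proposition}\label{prop:label}
One can attach a nonzero vector $\lambda(X)\in\Z^I$ to each indecomposable $2$-presilting complex $X$ so that the following hold.
\begin{enumerate}
\item $\lambda_i(X)\in\{0,\sgn g_i(X)\}$ for all $i\in I$.
\item The support of $\lambda(X)$ is connected in $\Gamma$. On each $K_t$, the vector $\lambda(X)$ has at most one positive entry and at most one negative entry.
\item If $X_1\oplus\dots\oplus X_n\in\twosilt A$, then $|\det(\lambda(X_1),\dots,\lambda(X_n))|\le1$.
\item In the situation of {\rm(3)}, we have $\nu(\sum_a x_a\lambda(X_a))\ge\sum_ax_a$ for all $x_1,\dots,x_n\ge0$.
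\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $m$. For $m=0$, take $\lambda=g$. For $m\geq1$, use the notation of \eqref{eq:rec}, and let $\lambda'$ be such a labelling for $A_U$. We regard $\Z^U$ as a subgroup of $\Z^I$, and define $\lambda(X)$ in two cases.

\emph{Type} I. Some indecomposable summand $Y$ of $X_U$ has $\lambda'_w(Y)=0$. Choose one, and put $\lambda(X)=\lambda'(Y)$.

\emph{Type} II. There is no such summand. By the \emph{pieces} of $X$ we mean the following vectors:
\begin{itemize}
\item $\lambda'(Y)$, for each indecomposable summand $Y$ of $X_U$;
\item $(\sgn g_v(X))\,\eps_v$, for each $v\in N$ with $g_v(X)\ne0$.
\end{itemize}
There is at least one piece, since $g(X)\neq0$. Each piece has exactly one nonzero entry on $K$, and we call it positive or negative according to this entry. If pieces of both signs occur, let $\lambda(X)$ be the sum of one positive and one negative piece. Otherwise, let $\lambda(X)$ be any one piece.

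By sign-coherence, all pieces of the form $\lambda'(Y)$ have the same sign, so at most one of them is used. Properties (1) and (2) now follow from those of $\lambda'$ and the sign-coherence of $X_U$.

Let $T=X_1\oplus\dots\oplus X_n\in\twosilt A$. Choose $T'\in\twosilt A_U$ with $T_U\in\add T'$.

(3) The matrix $(\lambda(X_a))_a$ is a product $LM$ of square matrices. The columns of $L$ are the vectors $\lambda'(Y)$ for the indecomposable summands $Y$ of $T'$, and the vectors $(\sgn g_v(T))\,\eps_v$ for $v\in N$. So $|\det L|\le1$ by induction. The $0$-$1$ matrix $M$ records which of these are used in each $\lambda(X_a)$. A column of $M$ either has a single entry $1$, or has one entry $1$ at a positive piece and one at a negative piece. So $M$ consists of unit columns and the incidence matrix of a bipartite graph. Such a matrix is totally unimodular, and $|\det M|\le1$.

(4) Put $y=\sum_ax_a\lambda(X_a)$. Let $x_{\rm I}$ and $x_{\rm II}$ be the sums of the $x_a$ over the summands of type I and of type II. The sum of the $x_a$ over those summands of type II that use a piece $\lambda'(Y)$ is $|y_w|$. So the induction hypothesis for $T'$ gives
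\[
\nu'(y|_U)\ge x_{\rm I}+|y_w|.
\]
If $X_a$ has type II and only positive pieces, then $g(X_a)|_K$ is nonzero and $\ge0$. If it has only negative pieces, then $g(X_a)|_K$ is nonzero and $\le0$. By Lemma \ref{lem:pure}, these two cases cannot both occur in $T$. Hence either every label of type II uses a positive piece, or every label of type II uses a negative piece. No cancellation occurs in $y$, by (1) and sign-coherence. Therefore $\max\{y^+(K),y^-(K)\}=x_{\rm II}$, and \eqref{eq:rec} gives $\nu(y)\ge x_{\rm I}+x_{\rm II}$.
\end{proof}

\begin{theorem}\label{thm:volume}
We have
\[
\#\twosilt A\ \ge\ \int_{\R^I}e^{-\nu(y)}\,dy.
\]
If equality holds and each $i\in I$ lies in at most two of the sets $K_t$, then $\Sigma(A)$ has at most $n(n+1)$ rays.
\end{theorem}

\begin{proof}
Let $\Phi\colon\R^I\to\R^I$ be the map that is linear on each cone of $\Sigma(A)$ and sends $g(X)$ to $\lambda(X)$ for every indecomposable $X$. By Proposition \ref{prop:label}(1), it maps each face of each closed orthant into itself, and only $0$ is sent to $0$. A continuous self-map of a simplex that preserves every face has degree one, so it is surjective. Since $\Phi$ is positively homogeneous, it follows that $\Phi$ is surjective.

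Let $\delta_T$ be the absolute value of the determinant in Proposition \ref{prop:label}(3). By parts (3) and (4) of that proposition,
\[
\int_{\R^I}e^{-\nu}\ \le\ \sum_{T}\int_{\Phi(C(T))}e^{-\nu}\ \le\ \sum_T\delta_T\int_{\R_{\geq0}^n}e^{-(x_1+\dots+x_n)}dx\ \le\ \#\twosilt A,
\]
where $T$ runs over $\twosilt A$.

Suppose that equality holds. Then $\delta_T=1$ for all $T$, and the cones $\Phi(C(T))$ have disjoint interiors. In particular, the images of two adjacent maximal cones lie on opposite sides of the image of their common facet.

We claim that $\lambda$ is injective. Fix an indecomposable $X$, and consider the cones $\Phi(C(T))$ with $X\in\add T$, modulo $\R\lambda(X)$. They form a finite family of full dimensional cones in which every facet is shared by cones on both sides. So they cover the quotient space. Hence the original cones cover a neighbourhood of $\lambda(X)$.

If $\lambda(X)=\lambda(X')$, then a general point near this vector lies in the interiors of $\Phi(C(T))$ and $\Phi(C(T'))$ for some $T,T'$ with $X\in\add T$ and $X'\in\add T'$. Thus $T=T'$, and $\delta_T\ne0$ forces $X\cong X'$. This proves the claim.

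Finally, suppose that each element lies in at most two of the sets $K_t$. By Proposition \ref{prop:label}(2), every label is then an alternating sign vector on an induced path of $\Gamma$, possibly a single vertex. Such a path is determined by its ends. So there are at most $n(n+1)$ labels.
\end{proof}

\section{Proof of the bounds for $2$-tilting complexes}\label{sec:proof}

We now prove the following form of Theorem \ref{intro:main}.

\begin{theorem}\label{thm:main}
Let $A$ be connected and balanced.
\begin{enumerate}
\item If $A$ has a tree of full sets, then $\#\twosilt A\ge\binom{2n}{n}$, with equality if and only if $A$ has exactly $n^2$ bricks.
\item If $A$ is symmetric, then $\#\twotilt A\ge2\cdot3^{n-1}$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}
We need two lemmas, which are proved in Sections \ref{sec:int} and \ref{sec:three}.

\begin{lemma}\label{lem:int}
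For the function $\nu$ of a tree of full sets, we have $\int_{\R^I}e^{-\nu}\ge\binom{2n}{n}$. The inequality is strict if some element of $I$ lies in at least three of the sets.
\end{lemma}

\begin{lemma}\label{lem:three}
Let $A$ be connected, symmetric and $g$-finite with $n\ge2$. Let $v\in I$ and $e=1-e_v$. Then $\#\twotilt A\ge3\cdot\#\twotilt eAe$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $A$ is $g$-finite.

(1) The inequality follows from Theorem \ref{thm:volume} and Lemma \ref{lem:int}. If it is an equality, these two results show that $\Sigma(A)$ has at most $n(n+1)$ rays. So $A$ has exactly $n^2$ bricks by Theorem \ref{thm:bricks}. The converse follows from Theorems \ref{thm:bricks} and \ref{thm:aoki}.

(2) For $n=1$ there are two $2$-tilting complexes. For $n\ge2$, let $v$ be a leaf of a spanning tree of the Cartan graph. Then $eAe$ is connected and symmetric, so Lemma \ref{lem:three} and induction apply.
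\end{proof}

\subsection{Proof of Lemma \ref{lem:int}}\label{sec:int}
Let $\mathcal{P}$ be the set of functions on $\R$ that are polynomials in $|x|$ with non-negative coefficients. Put $f(x)=e^{-|x|/2}$. For $h,u\in\mathcal{P}$, define
\[
h\circ u=\frac{(fh)*(fu)}{f}\qquad\text{and}\qquad\langle h\rangle=\int_\R f^2h,
\]
where $*$ is convolution. The product $\circ$ is commutative and associative. For $x\geq0$, we have
\begin{equation}\label{eq:circ}
(h\circ u)(x)=\int_0^xh(t)u(x-t)\,dt+\int_0^\infty e^{-t}\bigl(h(t)u(x+t)+h(x+t)u(t)\bigr)dt,
\end{equation}
so $\mathcal{P}$ is closed under $\circ$.

Write $h\succeq\tilde h$ if $\langle hu\rangle\ge\langle\tilde hu\rangle$ for all $u\in\mathcal{P}$. Since all our functions are even, $\langle(h\circ q)u\rangle=\langle h(q\circ u)\rangle$. Therefore
\begin{equation}\label{eq:mono}
h\succeq\tilde h\quad\Longrightarrow\quad hq\succeq\tilde hq\ \text{ and }\ h\circ q\succeq\tilde h\circ q\qquad(q\in\mathcal{P}).
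\end{equation}

Let $p_a=1\circ\dots\circ1$, with $a+1$ factors. By \eqref{eq:circ}, the operation $1\circ(-)$ replaces the coefficients $c_j$ of $|x|^j/j!$ by $2\sum_lc_l$ for $j=0$, and by $\sum_{l\ge j-1}c_l$ for $j\ge1$. By induction,
\begin{equation}\label{eq:pa}
p_a(x)=\sum_{j=0}^ac^a_j\frac{|x|^j}{j!},\qquad c^a_j=\binom{2a-j}{a}.
\end{equation}
In particular, $\langle p_{n-1}\rangle=p_n(0)=\binom{2n}{n}$.

\begin{lemma}\label{lem:shift}
For $a,b\geq1$ and $u\in\mathcal{P}$, we have $\langle p_ap_bu\rangle\ge\langle p_{a+b}u\rangle$. The inequality is strict if $u$ is not constant.
\end{lemma}

\begin{proof}
We work on $x\ge0$. For $a\ge1$, formula \eqref{eq:pa} gives
\[
p_a'-p_a''=p_{a-1}\qquad\text{and}\qquad 2p_a'(0)=p_a(0).
\]
Let $1\le a\le b$ and $W=p_ap_{b+1}'-p_a'p_{b+1}$. Then $W(0)=0$ and
\[
(e^{-x}W)'=e^{-x}(p_{a-1}p_{b+1}-p_ap_b).
\]
Integration by parts gives
\[
\langle p_ap_bu\rangle-\langle p_{a-1}p_{b+1}u\rangle=2\int_0^\infty e^{-x}Wu'\,dx.
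\]

We check that $W>0$ for $x>0$. Setting $c^a_j=0$ for $j>a$, we have
\[
xW=\sum_{i<j}(j-i)\bigl(c^a_ic^{b+1}_j-c^a_jc^{b+1}_i\bigr)\frac{x^{i+j}}{i!\,j!}.
\]
The terms with $j>a$ are non-negative, and the one with $(i,j)=(0,b+1)$ is positive. The terms with $j\le a$ are non-negative because $c^a_{l+1}/c^a_l=(a-l)/(2a-l)$ is non-decreasing in $a$ for $a>l$.

Thus passing from $(a,b)$ to $(a-1,b+1)$ does not increase $\langle p_ap_bu\rangle$, and it decreases this number if $u$ is not constant. We repeat this step until we reach $(0,a+b)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:int}]
In the notation of \eqref{eq:rec}, we have
\[
e^{-\nu(y)}=e^{-\nu'(y|_U)}\cdot\frac{f\bigl(y_w+\sum_{v\in N}y_v\bigr)}{f(y_w)}\prod_{v\in N}f(y_v).
\]
Hence, for any $h_i\in\mathcal{P}$ $(i\in I)$ and $N=\{v_1,\dots,v_s\}$,
\[
\int_{\R^I}e^{-\nu}\prod_{i\in I}h_i(y_i)=\int_{\R^U}e^{-\nu'}H(y_w)\prod_{i\in U}h_i(y_i),\qquad H=1\circ h_{v_1}\circ\dots\circ h_{v_s}.
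\]
Suppose that $h_i\succeq p_{a_i}$ for all $i$, and put $b=\sum_{v\in N}(a_v+1)\geq1$. By \eqref{eq:mono} and Lemma \ref{lem:shift},
\[
H\succeq p_b\qquad\text{and}\qquad h_wH\succeq p_{a_w+b}.
\]

Start with $h_i=1$ and $a_i=0$, and remove $K_m,\dots,K_1$ in turn. At each step, replace $h_w$ by $h_wH$ and $a_w$ by $a_w+b$. The sum of $a_i+1$ over the remaining elements stays equal to $n$. At the end, only $w_1$ remains, and
\[
\int_{\R^I}e^{-\nu}=\langle h_{w_1}\rangle\ge\langle p_{n-1}\rangle=\binom{2n}{n}.
\]

If some element lies in at least three sets, reorder the sets so that this element is $w_1$. This does not change $\nu$. The final function $h_{w_1}$ is then a product of at least three factors $H$. So $h_{w_1}\succeq p_ap_bp_c$ for some $a,b,c\ge1$ with $a+b+c=n-1$. Since $p_c$ is not constant, Lemma \ref{lem:shift} gives
\[
\langle h_{w_1}\rangle\ge\langle p_ap_bp_c\rangle>\langle p_{a+b}p_c\rangle\ge\langle p_{n-1}\rangle.\qedhere
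\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:three}}\label{sec:three}
We regard each $T\in\twotilt eAe$ as a $2$-presilting complex over $A$ with $n-1$ indecomposable summands. Its two completions are $T\oplus X^{\pm}(T)$, where $g_v(X^\pm(T))=\pm1$. This gives $2\cdot\#\twotilt eAe$ elements of $\twotilt A$ having exactly one indecomposable summand with $g_v\ne0$. It remains to find $\#\twotilt eAe$ elements having exactly two such summands.

By Proposition \ref{prop:fan}(3), there are integers $m_Y(T)\ge0$ such that
\[
g(X^+(T))+g(X^-(T))=\sum_Ym_Y(T)\,g(Y),
\]
where $Y$ runs over the indecomposable summands of $T$. We claim that they are not all zero. Otherwise one of $X^\pm(T)$ is the shift of the other, so they are $P_v$ and $P_v[1]$. Since $T\oplus P_v$ and $T\oplus P_v[1]$ are both tilting, we get $\Hom(P_v,T[i])=0$ for all $i$. As $eA\in\thick T$, this gives $eAe_v=0$, which contradicts connectedness.

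Now let $V$ be a basic $2$-presilting complex over $eAe$ with $n-2$ indecomposable summands. Let $T_1=V\oplus Y_1$ and $T_2=V\oplus Y_2$ be its completions over $eAe$. Modulo the span of $C(V)$, the cones of $\Sigma(A)$ containing $C(V)$ form a complete unimodular fan in a plane. Choose integral coordinates in this plane so that the second is $g_v$ and
\[
Y_1=(1,0),\qquad Y_2=(-1,0),\qquad X^\pm(T_i)=(a_i^\pm,\pm1).
\]
Then $a_1^\pm\ge a_2^\pm$, and
\[
a_1^++a_1^-=m_{Y_1}(T_1),\qquad a_2^++a_2^-=-m_{Y_2}(T_2).
\]

A lattice point $(a,1)$ with $a_2^+\le a\le a_1^+$ is a non-negative integral combination of primitive ray vectors with positive second coordinate. So it is itself such a vector. The same holds in the lower half plane. Hence at least
\[
(a_1^+-a_2^+)+(a_1^--a_2^-)=m_{Y_1}(T_1)+m_{Y_2}(T_2)
\]
elements of $\twotilt A$ consist of $V$ and two indecomposable summands with $g_v\ne0$. Summing over $V$, we obtain at least
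\[
\sum_T\sum_Ym_Y(T)\ge\#\twotilt eAe
\]
distinct elements, as required.\qed

\subsection{Blocks of finite groups}

\begin{corollary}\label{cor:blocks}
Let $A$ be the basic algebra of a block of a finite group over $k$. Then there is $T\in\twotilt A$ such that $B=\End(T)$ satisfies $\#\twotilt B\ge\binom{2n}{n}$. Moreover, $T$ can be chosen so that equality holds only if $B$ has the $g$-fan of a Brauer star.
\end{corollary}

\begin{proof}
If $n=1$ or $A$ is not $g$-finite, take $T=A$. Otherwise $k$ has positive characteristic, and $A$ is the reduction of an order $\Lambda$ in a split semisimple algebra over a complete discrete valuation ring. For each irreducible character $\chi$ of the block, put $d_\chi(y)=\sum_id_{\chi i}y_i$, where the $d_{\chi i}$ are the decomposition numbers.

First, $d_\chi$ does not take both signs on a cone $C(T)$. To see this, lift $T$ to a two-term complex over $\Lambda$, summand by summand. Condition \eqref{eq:rigid} holds for the lift by Nakayama's lemma, and hence over the field of fractions. There the algebra is semisimple, so $\chi$ cannot occur in both $H^0$ and $H^{-1}$. It follows that $\Sigma(A)$ refines the arrangement of the hyperplanes $d_\chi=0$ and $y_i=0$.

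Next, the matroid of this arrangement is connected, because the bipartite graph of nonzero decomposition numbers is connected. A connected matroid has positive beta invariant \cite{Cr}. This invariant counts the bounded regions that the arrangement cuts out on an affine hyperplane parallel to one of its members \cite{Za}. Fix $\chi$, take a bounded region in $\{d_\chi=1\}$, and choose $T=X_1\oplus\dots\oplus X_n$ with $C(T)$ in the closed cone over it. Then $d_\chi(g(X_a))>0$ for all $a$.

Since $T$ is tilting and the Cartan matrix of $A$ is $(\sum_\psi d_{\psi i}d_{\psi j})_{i,j}$, we obtain
\[
\dim\Hom(X_a,X_b)=\sum_\psi d_\psi(g(X_a))\,d_\psi(g(X_b))>0
\]
for all $a,b$. So $B$ has a positive Cartan matrix, and Theorem \ref{thm:main}(1) applies. In the case of equality, the tree of Lemma \ref{lem:line} is a star, since the Cartan graph of $B$ is complete.
\end{proof}

\begin{thebibliography}{AHIKM}
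\bibitem[AA]{AA} T. Adachi, T. Aoki, \emph{The number of two-term tilting complexes over symmetric algebras with radical cube zero}, arXiv:1805.08392.
\bibitem[AAC]{AAC} T. Adachi, T. Aihara, A. Chan, \emph{Classification of two-term tilting complexes over Brauer graph algebras}, Math. Z. 290 (2018).
\bibitem[AHIKM]{AHIKM} T. Aoki, A. Higashitani, O. Iyama, R. Kase, Y. Mizuno, \emph{Fans and polytopes in tilting theory I: Foundations}, arXiv:2203.15213.
\bibitem[AI]{AI} T. Aihara, O. Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. 85 (2012).
\bibitem[AIR]{AIR} T. Adachi, O. Iyama, I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014).
\bibitem[AMN]{AMN} H. Asashiba, Y. Mizuno, K. Nakashima, \emph{Simplicial complexes and tilting theory for Brauer tree algebras}, arXiv:1902.08774.
\bibitem[Ao]{Ao} T. Aoki, \emph{Brauer tree algebras have $\binom{2n}{n}$ $2$-tilting complexes}, arXiv:2104.12974.
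\bibitem[BV]{BV} V. M. Buchstaber, V. D. Volodin, \emph{Sharp upper and lower bounds for nestohedra}, Izv. Math. 75 (2011).
\bibitem[Cr]{Cr} H. H. Crapo, \emph{A higher invariant for matroids}, J. Combin. Theory 2 (1967).
\bibitem[DIJ]{DIJ} L. Demonet, O. Iyama, G. Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. (2019).
\bibitem[Ka]{Ka} R. Kase, \emph{From support $\tau$-tilting posets to algebras}, preprint (2017).
\bibitem[KK]{KK} R. Koshio, Y. Kozakai, \emph{On support $\tau$-tilting modules over blocks covering cyclic blocks}, arXiv:2004.12021.
\bibitem[Ri]{Ri} J. Rickard, \emph{Derived categories and stable equivalence}, J. Pure Appl. Algebra 61 (1989).
\bibitem[SS]{SS} T. Seacrest, F. E. Su, \emph{A lower bound technique for triangulations of simplotopes}, arXiv:0910.1134.
\bibitem[Za]{Za} T. Zaslavsky, \emph{Facing up to arrangements: face-count formulas for partitions of space by hyperplanes}, Mem. Amer. Math. Soc. 154 (1975).
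\end{thebibliography}

\end{document}
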